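\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsubsection]{Example}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Mall}{\mathcal M_g^{\mathrm{all}}}
\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}
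\newcommand{\Gm}{\mathbb G_m}\newcommand{\Ga}{\mathbb G_a}
\newcommand{\RG}{R\Gamma}\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\id}{\mathrm{id}}\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ran}{Ran}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\title{Functions and line bundles on the stack of all curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every morphism from the stack of all curves of genus $g$ to an algebraic space is constant, as conjectured by Alper and Halpern-Leistner. We show that this stack is simply connected and that, in characteristic zero, its Picard group is generated by the determinant of cohomology. For reduced connected curves we prove these statements in every characteristic, and we show that in characteristic zero the structure sheaf has no higher cohomology.
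\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we determine which functions, finite \'etale covers and line bundles can be attached functorially to families of proper curves with arbitrary singularities. For stable curves there are many such invariants. We will see that almost none of them survive when the singularities are unrestricted.

\subsection{The categorical moduli space}
For an integer $g$, let $\Mall$ be the stack of flat, proper, finitely presented morphisms of algebraic spaces $\pi:X\to S$ whose geometric fibres have dimension one and satisfy $\chi(\cO)=1-g$. It is algebraic and locally of finite presentation \cite{Hall}. For $g\ge0$, let $\cU_g$ be the open substack on which the geometric fibres are reduced and connected. This is the ambient stack in Smyth's study of modular compactifications \cite{Smyth}, and it too is often called the stack of all curves.

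In part (3) of \cite[Conj.~6.6]{AHL}, Alper and Halpern-Leistner conjecture that, over an algebraically closed field $k$ of characteristic zero, the morphism $\Mall\to\Spec k$ is a categorical moduli space. In other words, every morphism from $\Mall$ to an algebraic space should factor uniquely through $\Spec k$. Our first result proves this over any Noetherian base. Since conventions about the word ``curve'' vary, we treat the usual variants together.

\begin{thm}\label{thm:A}
Work over a Noetherian ring $R$. Let $\cC$ be either $\cU_g$, or the substack of $\Mall$ obtained by imposing any (possibly empty) set of the following conditions on geometric fibres:
\begin{enumerate}
\item[(a)] they are connected;
\item[(b)] they have no isolated points;
\item[(c)] they have no isolated or embedded points;
\item[(d)] they satisfy $h^0(\cO)=1$ (in which case we assume $g\ge0$).
\end{enumerate}
Then every morphism from $\cC$ to an algebraic space factors uniquely through $\Spec R$.
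\end{thm}

In particular $\cC$ has geometrically connected fibres over $R$, and $\Gamma(\cC,\cO)=R$. The connectedness of $\cU_g$ is a theorem of Bozlee \cite{Bozlee}, who refines it in \cite{Bozlee2}. Connectedness alone gives no control over functions, and in particular none over nilpotent ones.

\subsection{Covers, line bundles and cohomology}
Theorem~\ref{thm:A} concerns cohomological degree zero, and most of our work goes into the higher degrees. Write $\lambda:=\det R\pi_*\cO_X$.

\begin{thm}\label{thm:B}
Work over an algebraically closed field $k$.
\begin{enumerate}
\item Every finite \'etale cover of $\Mall$ is trivial.
\item If $k$ has characteristic zero, then $\Pic(\Mall)$ is infinite cyclic, generated by $\lambda$, and $H^1(\Mall,\cO)=0$.
\end{enumerate}
\end{thm}

For reduced curves we can go further. Let $\mathbb E:=(R^1\pi_*\cO_X)^\vee$ be the Hodge bundle on $\cU_g$.

\begin{thm}\label{thm:C}
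Work over an algebraically closed field $k$.
\begin{enumerate}
\item Every finite \'etale cover of $\cU_g$ is trivial.
\item For $g\ge1$ the group $\Pic(\cU_g)$ is infinite cyclic, generated by $\lambda$, while $\Pic(\cU_0)=0$.
\item If $k$ has characteristic zero, then $H^i(\cU_g,\cO)=0$ for all $i>0$. Moreover
\[H^i\bigl(\cU_g,\mathbb E^{\otimes a}\otimes(\mathbb E^\vee)^{\otimes b}\bigr)=0\qquad\text{for all $i\ge0$ and all $b>a\ge0$.}\]
\end{enumerate}
\end{thm}

We do not determine $H^i(\Mall,\cO)$ for $i\ge2$, and we do not know whether the two hypotheses of characteristic zero can be removed.

For comparison, the Picard group of the stack $\overline{\mathcal M}_g$ of complex stable curves of genus $g\ge3$ is free on $\lambda$ and the boundary classes \cite{AC}. Thus no non-zero combination of boundary classes extends to $\cU_g$. The following corollary is relevant to attempts to recover $\overline{\mathcal M}_g$ as a semistable locus in the stack of all curves.

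\begin{cor}
For $g\ge2$, no ample line bundle on $\overline{\mathcal M}_g$ extends to $\cU_g$.
\end{cor}

Indeed, $\lambda$ has degree zero on the complete family obtained from a fixed curve of genus $g-1$ by gluing a fixed point to a moving one.

\subsubsection{The proofs, and their relation to earlier work}
A curve equipped with a finite map to $\PP^1$ degenerates canonically to a square-zero thickening of $\PP^1$. A curve equipped with an ample non-special divisor degenerates canonically to a cone. Neither construction is new in spirit. The first is a relative form of the degeneration of finite algebras used in \cite{Poonen,HJNTY}. The second goes back to Pinkham \cite{Pinkham}, and for reduced curves with distinct marked points it is the contraction onto a Grassmannian found by Polishchuk \cite{Pol}. Together they show that our invariants are essentially trivial on certain covers of the stack of curves, and Theorem~\ref{thm:A} follows quickly.

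The difficulty in the other two theorems is to descend from these covers. To compare two ample divisors $D$ and $D'$, one would like to degenerate to the cone on $D+D'$, but neither divisor is ample on that cone (Example~\ref{ex:cone}). We get around this in two ways. For Theorem~\ref{thm:B} we use the openness of the ample cone: suitable multiples of $D$ and $D'$ are linearly equivalent to divisors with the same support. For Theorem~\ref{thm:C} we allow marked points to collide, so that the space of choices becomes a Ran space. We then show that collisions do not contribute to cohomology, because their normal bundles have negative weight.

This use of weights follows Teleman \cite{Teleman}. Our treatment of the Ran space adapts the contractibility argument of Beilinson and Drinfeld \cite{BD} (see also \cite{Gaitsgory}), and it uses finite differences much as Tao does in \cite{Tao}. Finally, connectedness and simple connectedness have classical counterparts for Hilbert schemes of projective space, due to Hartshorne \cite{Hartshorne} and Horrocks \cite{Horrocks}.

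\subsection{Outline of the paper}
The rest of this section fixes conventions and records two lemmas about smooth morphisms. In Section~\ref{sec:contractions} we construct the two degenerations in families. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C} respectively. The last two sections are independent of one another.

\subsection{Notation and conventions}
We follow the conventions of \cite{Stacks}; in particular, algebraic spaces need not be quasi-separated. Our moduli stacks are limit preserving, so we test them on affine schemes of finite type over the base ring $R$. A morphism is \emph{constant} if it factors through $\Spec R$. We use freely that a family of curves is projective \'etale locally on the base \cite[Moduli of Curves]{Stacks}.

A \emph{divisor} on a family of curves $X/S$ is a relative effective Cartier divisor; it is finite and flat over $S$. It is \emph{good} if on each fibre $\cO(D)$ is ample and $H^1(\cO(D))=0$. Good divisors of arbitrarily large degree exist \'etale locally on $S$, and the sum of a good divisor and any divisor is good.

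\subsection{Two lemmas on smooth morphisms}
Let $Y\to S$ be a smooth morphism of finite type between Noetherian schemes, with a section $e$. The union of those connected components of the fibres which meet $e$ is open in $Y$ \cite[15.6.5]{EGA}. We denote it by $Y^e$. Its fibres are geometrically integral.

\begin{lem}\label{lem:dense}
Let $p:Y\to S$ be a smooth morphism of Noetherian schemes, and let $Y^\circ\subseteq Y$ be an open subscheme which is dense in every fibre. Let $\varphi:Y\to Z$ and $z:S\to Z$ be morphisms to an algebraic space. If $\varphi=zp$ on $Y^\circ$, then $\varphi=zp$.
\end{lem}
\begin{proof}
The assertion is \'etale local on $Y$ and $S$. We may therefore assume that $\varphi$ lifts to $\psi:Y\to W$, with $W$ affine and \'etale over $Z$, that $Y^\circ$ has a section $e$, and that $Y=Y^e$. The space $S':=W\times_ZS$ is \'etale over $S$. It is also separated over $S$, since it admits a monomorphism to $W\times S$.

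Now $\psi$ and $\psi ep$ define two $S$-morphisms $Y^\circ\to S'$. Their equaliser is open and closed and contains $e$, so it is all of $Y^\circ$. Since $Y^\circ$ is scheme-theoretically dense in $Y$ and $W$ is separated, we have $\psi=\psi ep$. Hence $\varphi=\varphi ep=zp$.
\end{proof}

\begin{lem}\label{lem:taylor}
Let $B$ be a Noetherian ring, $N$ a $B$-module, $Y$ a smooth $B$-scheme of finite type, and $f\in\Gamma(Y,N\otimes_B\cO_Y)$. Let $B'$ range over the $B$-algebras of finite type. Suppose that $f(y)=f(y')$ whenever $y,y'\in Y(B')$ are congruent modulo a nilpotent ideal. Then $f(y)=f(y')$ whenever $y,y'\in Y(B')$ lie in the same connected component of each fibre of $Y_{B'}$.

If $B$ is a $\mathbb Q$-algebra, then the hypothesis is only needed for square-zero ideals.
\end{lem}
\begin{proof}
We may assume that $B'=B$ and $Y=Y^y$. The hypothesis shows that the Taylor expansion of $f-f(y)$ along $y$ is zero. Over $\mathbb Q$, the hypothesis for square-zero ideals gives $df=0$, which has the same consequence.

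As $Y$ is flat and quasi-compact, we may now replace $N$ by a finitely generated submodule. By Krull's intersection theorem, $f-f(y)$ vanishes on a neighbourhood of the section $y$. This neighbourhood contains the generic point of every fibre, and hence every associated point of $N\otimes_B\cO_Y$. So $f=f(y)$.
\end{proof}

\section{Contractions}\label{sec:contractions}
We first formalise the notion of a canonical degeneration, and then give our two examples.

\subsection{Contractions and weights}
As in \cite{HL}, let $\Theta:=[\A^1/\Gm]$. For a stack $\cY$, let $i_0,i_1:\cY\to\Theta\times\cY$ be the morphisms given by $0,1\in\A^1$. We identify quasi-coherent sheaves on $\Theta\times\cY$ with graded $\cO_\cY[t]$-modules, where $\deg t=1$. Pushforward to $\cY$ is the exact functor of taking the degree zero part. Let $\cO\langle w\rangle$ be the free module on a generator of degree $-w$. For a vector bundle $E$ on $\cY$ we then have
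\begin{equation}\label{eq:theta}
\RG(\Theta\times\cY,\cO\langle w\rangle\boxtimes E)=
\begin{cases}\RG(\cY,E)&\text{if }w\ge0,\\0&\text{if }w<0.\end{cases}
\end{equation}

A vector bundle $M$ on $\Theta\times\cY$ is filtered by the submodules generated in degrees at most $j$. The graded pieces are $\cO\langle w\rangle\boxtimes(M/tM)_{-w}$. We call the integers $w$ which occur the \emph{weights} of $M$. They add under tensor products and change sign under duality.

\begin{defn}
A \emph{contraction} of $\cY$ onto $\cT$ consists of morphisms $q:\cY\to\cT$, $\sigma:\cT\to\cY$ and $\Phi:\Theta\times\cY\to\cY$ such that
\[q\sigma\cong\id,\qquad\Phi i_1\cong\id,\qquad\Phi i_0\cong\sigma q.\]
Given a contraction, the \emph{weights} of a vector bundle $E$ on $\cY$ are those of $\Phi^*E$.
\end{defn}

\begin{lem}\label{lem:contraction}
Suppose given a contraction of $\cY$ onto $\cT$.
\begin{enumerate}
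\item Any morphism $\varphi$ from $\cY$ to an algebraic space satisfies $\varphi=\varphi\sigma q$.
\item The map $q^*:\RG(\cT,\cO)\to\RG(\cY,\cO)$ is an isomorphism.
\item If all the weights of $E$ are negative, then $\RG(\cY,E)=0$.
\item Every line bundle on $\cY$, and every finite \'etale cover of $\cY$, is pulled back from $\cT$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take $S\to\cY$ and apply Lemma~\ref{lem:dense} to $\mathbb G_{m,S}\subset\A^1_S$ and the morphism induced by $\varphi\Phi$. This gives $\varphi\Phi i_0=\varphi\Phi i_1$.

By \eqref{eq:theta}, both $i_0^*$ and $i_1^*$ are inverse to the pullback $\RG(\cY,\cO)\to\RG(\Theta\times\cY,\cO)$. Thus $q^*\sigma^*=\id$, which proves (2). In (3), the complex $\RG(\cY,E)$ is a retract of $\RG(\Theta\times\cY,\Phi^*E)$, and the latter vanishes by \eqref{eq:theta}.

A line bundle on $\Theta\times\cY$ has a single weight over each connected component of $\cY$, so its pullbacks by $i_0$ and $i_1$ are isomorphic. The algebra $\cA$ of a finite \'etale cover of $\Theta\times\cY$ has only the weight zero, because $\Gm$ acts trivially on a finite \'etale scheme. Hence $\cA=\cA_0[t]$ as an algebra, and again the two pullbacks are isomorphic. This proves (4).
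\end{proof}

\subsection{Split thickenings}\label{subsec:thick}
Let $\Coh_r$ be the stack of flat families of coherent sheaves on $\PP^1$ of rank $r$ and Euler characteristic $-g$. For $d\ge2$, let $\cH_d$ be the stack of pairs $(X,f)$, where $X\in\Mall(S)$ and $f:X\to\PP^1_S$ is a finite morphism such that $\cA:=f_*\cO_X$ has rank $d$ on each fibre.

The unit $\cO\to\cA$ is injective on every fibre. Its cokernel $F$ is therefore flat over $S$, and defines a morphism $q:\cH_d\to\Coh_{d-1}$. In the other direction, let $\sigma(F):=\Spec_{\PP^1_S}(\cO\oplus F)$, where $F$ is an ideal of square zero.

\begin{prop}\label{prop:thick}
These morphisms are part of a contraction of $\cH_d$ onto $\Coh_{d-1}$.
\end{prop}
\begin{proof}
Consider the graded subalgebra $\cA':=\cO\oplus t\cA[t]$ of $\cA[t]$. It is an extension of $tF[t]$ by $\cO[t]$, so it is coherent on $\PP^1\times\A^1_S$ and flat over $\A^1_S$, and its formation commutes with base change. Its fibre at $t=1$ is $\cA$, and its fibre at $t=0$ is the square-zero extension $\cO\oplus F$. We set $\Phi(X,f):=\Spec\cA'$.
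\end{proof}

Let $\cF_d$ be the stack of finite flat schemes of degree $d\ge1$. The same construction, with a point in place of $\PP^1$, contracts $\cF_d$ onto $B\GL_{d-1}$.

For $r\ge1$, let $F^{\mathrm{bal}}\in\Coh_r(R)$ be the balanced bundle, that is, the sum of line bundles $\cO(a_j)$ whose degrees differ by at most one.

\begin{lem}\label{lem:coh}
Let $r\ge1$, and let $\cV\subseteq\Coh_r$ be an open substack containing $F^{\mathrm{bal}}$. Then every morphism $\varphi$ from $\cV$ to an algebraic space is constant.
\end{lem}
\begin{proof}
Let $F\in\cV(S)$. For $m\gg0$, the resolution of the diagonal of $\PP^1$ gives, locally on $S$, an exact sequence
\[0\to\cO(-m-1)^{b}\to\cO(-m)^{a}\to F\to0,\]
where $a=rm-g$ and $b=a-r$. We may assume that $F^{\mathrm{bal}}$ has such a presentation as well. In the affine space over $R$ of all maps $\cO(-m-1)^b\to\cO(-m)^a$, let $Y$ be the open subscheme of fibrewise injective maps with cokernel in $\cV$.

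Since $H^1(\mathcal{E}nd\,F^{\mathrm{bal}})=0$, the locus $Y^\circ\subseteq Y$ where the cokernel is balanced is open, and locally on $Y^\circ$ the cokernel is isomorphic to $F^{\mathrm{bal}}$. This locus meets every fibre of $Y$ over $R$, and these fibres are irreducible. By Lemma~\ref{lem:dense}, $\varphi$ takes the constant value $\varphi(F^{\mathrm{bal}})$ on $Y$, and hence on $F$.
\end{proof}

\subsection{Cones}\label{subsec:cones}
Let $\mathbf d=(d_1,\dots,d_n)$ be a tuple of positive integers with sum $d\ge g$. Let $\cD_{\mathbf d}$ be the stack of curves $X\in\Mall(S)$ with pairwise disjoint divisors $D_i$ of degrees $d_i$, such that $D:=\sum D_i$ is good.

Let $\cT_{\mathbf d}$ be the stack of the following data: finite flat $S$-schemes $D_i$ of degrees $d_i$, a line bundle $N$ on $D:=\coprod D_i$, a vector bundle $V$ of rank $d-g$ on $S$, and a linear map $\rho:V\to\pi_*N$. (We write $\pi$ for all structure morphisms to $S$.) We define $q:\cD_{\mathbf d}\to\cT_{\mathbf d}$ by
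\[N:=\cO(D)|_D,\qquad V:=\pi_*\cO(D)/\cO_S,\]
with $\rho$ given by restriction to $D$. The sequence $0\to\cO\to\cO(D)\to N\to0$ shows that
\begin{equation}\label{eq:lambda}
\lambda\cong\det V\otimes(\det\pi_*N)^{-1}.
\end{equation}

\begin{prop}\label{prop:cone}
The morphism $q$ is part of a contraction of $\cD_{\mathbf d}$ onto $\cT_{\mathbf d}$, for which each bundle $\pi_*(N|_{D_i})$ has weight $-1$.
\end{prop}
\begin{proof}
We begin with $\sigma$. Given an object of $\cT_{\mathbf d}$, set
\[\cB:=\cO_S\oplus V\oplus\bigoplus_{m\ge2}\pi_*N^m.\]
This is a graded algebra, in which two elements of positive degree are multiplied by first mapping them to $\bigoplus_{m\ge1}\pi_*N^m$, using $\rho$ in degree one. Locally on $S$ the bundle $N$ is trivial, so $\cB$ is generated in degrees at most three.

Let $C:=\Proj\cB[z]$, where $\deg z=1$. It is flat and projective over $S$. The sheaf $\cO(1)$ is invertible, with powers $\cO(m)$. This is clear where $z\ne0$, and along $z=0$ it holds because $\cB$ locally contains generators of both $N^2$ and $N^3$. The section $z$ cuts out an ample divisor isomorphic to $D$, with normal bundle $N$.

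The curve $C$ is covered by $\Spec\cB$ and $\Spec\bigoplus_{m\le0}\pi_*N^m$. For this cover, the \v Cech complex of $\cO(D)$ is
\[\cB\oplus\bigoplus_{m\le1}\pi_*N^m\longrightarrow\bigoplus_{m\in\mathbb Z}\pi_*N^m.\]
This map is surjective, with kernel $\cO_S\oplus V$. Thus $D$ is good, $\chi(\cO_C)=1-g$, and $\sigma:=(C,(D_i))$ is a section of $q$.

Next we construct $\Phi$. Given $(X,(D_i))$, put $P_0:=\cO_S$ and $P_m:=\pi_*\cO(mD)$ for $m\ge1$. Since $D$ is good, the $P_m$ form an increasing sequence of vector bundles whose formation commutes with base change, and the associated graded algebra is $\cB$. Since $D$ is ample, $X=\Proj\bigoplus P_m$. Define
\[\cR:=\bigoplus_{m\ge0}\cR_m,\qquad\cR_m:=\bigoplus_{j\ge0}P_{\min(j,m)}\,t^j\subseteq P_m[t],\]
and let $z\in\cR_1$ be the element $1\in P_0$. Each $\cR_m$ is locally free over $\cO_S[t]$, and
\[\cR/(t-1)=\bigoplus_mP_m,\qquad\cR/(t)=\cB[z],\qquad\cR/(z)=\bigoplus_m t^m\cB_m[t].\]

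The last formula shows that $\cR$ is finitely generated, so that $\Proj\cR$ is flat and projective over $\A^1_S$. As before, it also shows that $z$ cuts out a divisor isomorphic to $D\times\A^1$. The first two formulas identify the fibres at $t=1$ and $t=0$ with $(X,D)$ and $(C,D)$.

The grading by powers of $t$ descends this family to $\Theta\times S$. The divisor descends to $\Theta\times D$, so it retains its decomposition into the $D_i$. Its normal bundle is $\cO\langle-1\rangle\boxtimes N$, by the last formula and because $z$ has degree zero in $t$. This defines $\Phi$ and proves the assertion about weights.
\end{proof}

The stack $\cT_{\mathbf d}$ contracts in turn onto the locus $\rho=0$, by means of the family $(\cO\langle-1\rangle\boxtimes V,t\rho)$. Line bundles on $D$ are trivial locally on $S$, so this locus is the classifying stack $BH$ over $\prod\cF_{d_i}$ of the group scheme
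\begin{equation}\label{eq:H}
H:=\cO_D^\times\times\GL_{d-g}.
\end{equation}
Here $\cO_D^\times$ denotes the Weil restriction of $\Gm$ from $D$. The group $H$ is smooth, with connected fibres.

\begin{cor}\label{cor:Dconst}
Every morphism from $\cD_{\mathbf d}$ to an algebraic space is constant.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:contraction}(1) it factors through $BH$, and hence through $\prod\cF_{d_i}$. By the same lemma it then factors through $\prod B\GL_{d_i-1}$, and hence through $\Spec R$.
\end{proof}

\subsubsection{Reduced cones}\label{sss:reduced}
Suppose that $g\ge0$. For a finite set $I$ of cardinality $n\ge g+4$, let $\cU_I^\circ$ be the stack of curves in $\cU_g$ with distinct smooth points $(p_i)_{i\in I}$ whose sum is good. (The bound on $n$ is for later convenience.) It is open in $\cD_{(1,\dots,1)}$. We write $N_i:=\cO(p_i)|_{p_i}$ for the tangent line at $p_i$.

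The morphisms $\cU_I^\circ\to\cU_g$ are smooth. They are jointly surjective: a non-zero section of the dualising sheaf of a reduced curve is non-zero at some smooth point, so sufficiently many general points on each component form a good divisor.

On $\cU_I^\circ$ the map $\rho$ is fibrewise injective, since $h^0(\cO)=1$. Conversely, if $\rho$ is injective and $D$ consists of distinct points, then $\cB$ is reduced and the cone $C$ is reduced and connected. Proposition~\ref{prop:cone} therefore restricts to a contraction of $\cU_I^\circ$ onto
\[\cT_I^\circ:=[\Gr(n-g,n)/\Gm^n].\]
Each $N_i$ has weight $-1$. So does $\mathbb E^\vee$, which is a quotient of $\bigoplus N_i$.

\begin{example}\label{ex:cone}
The curve $(\PP^1,0,\infty)$ degenerates to two lines meeting in a node, with one marked point on each. Either marked point is a good divisor on $\PP^1$, but neither is ample in the limit. So the contraction does not preserve the stack of curves equipped with two good divisors.
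\end{example}

\section{Morphisms to algebraic spaces}\label{sec:A}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\varphi:\cC\to Z$ be a morphism to an algebraic space. Uniqueness of the factorisation is clear, since $\cC$ has an $R$-point (a split thickening or a cone).

Suppose first that $\cC$ is defined by some of the conditions (a)--(d). For $d\ge2$, let $\cV_d\subseteq\Coh_{d-1}$ be the open substack obtained by requiring $F$ to be locally free if (c) is imposed, and requiring $H^0(F)=0$ on fibres if (d) is imposed. It contains $F^{\mathrm{bal}}$; in case (d) this is because $\chi(F^{\mathrm{bal}})=-g\le0$.

Let $(X,f)$ be a geometric point of $\cH_d$, with associated sheaf $F$. Then $X$ satisfies (c) if and only if $f_*\cO_X$ is locally free, which happens if and only if $F$ is. We also have $h^0(\cO_X)=1+h^0(F)$. The curve $\sigma(F)$ is irreducible, and so satisfies (a) and (b). It follows that Proposition~\ref{prop:thick} restricts to a contraction of $\cH_d\times_{\Mall}\cC$ onto $\cV_d$.

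By Lemmas~\ref{lem:contraction}(1) and~\ref{lem:coh}, the morphism $\varphi$ takes a constant value $z_d\in Z(R)$ on this stack. Take an $R$-point $(X,f)$ of it, and compose $f$ with the endomorphism $x\mapsto x^{e}$ of $\PP^1$. This shows that $z_d=z_{de}$, so that $z_d=z_e$ for all $d,e\ge2$. \'Etale locally on the base, every family of curves has a finite map to $\PP^1$ of degree at least two, given by two sections of a high power of an ample line bundle. Hence $\varphi$ is constant.

Now suppose that $\cC=\cU_g$. Each standard affine chart $W\subseteq\Gr(n-g,n)$ is stable under $\Gm^n$, and some one-parameter subgroup acts on it by homotheties. By Lemma~\ref{lem:dense}, applied to $\mathbb G_{m,W}\subset\A^1_W$, an invariant morphism $\Gr(n-g,n)\to Z$ is constant on $W$. Any two charts meet in a faithfully flat $R$-scheme, so these constants agree. By \ref{sss:reduced} and Lemma~\ref{lem:contraction}(1), it follows that $\varphi$ takes a constant value $z_I$ on $\cU_I^\circ$.

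Over an $R$-point of $\cU_I^\circ$, the scheme of ways to add a further marked point is smooth and surjective over $R$. Thus $z_I$ is independent of $I$. Since the $\cU_I^\circ$ cover $\cU_g$, we are done.
\end{proof}

\section{Torsors on the stack of all curves}\label{sec:B}
From now on $R=k$ is an algebraically closed field. For each integer $h$ we fix a curve $X_h$ of genus $h$, as follows. If $h\ge0$ it is smooth and connected, and if $h<0$ it is the disjoint union of $\PP^1$ and $-h$ reduced points. Put $d_0:=2|g|+6$. We write $\cD_d$ for $\cD_{(d)}$.

\subsection{Independence of the divisor}

\begin{prop}\label{prop:descent}
Let $G$ be a smooth affine algebraic group over $k$. If a $G$-torsor on $\Mall$ becomes trivial on $\cD_d$ for every $d\ge d_0$, then it is trivial.
\end{prop}
\begin{proof}
Fix a point $p$ on the one-dimensional component of $X_g$, and a point $\xi$ in the fibre of the torsor at $X_g$. For each $d\ge d_0$ choose a trivialisation over $\cD_d$, normalised to take the value $\xi$ at $(X_g,dp)$. Any good divisor $D$ of degree at least $d_0$ on a family $X/S$ then gives a section $\tau(D)$ of the torsor over $S$. Such divisors exist \'etale locally, so it suffices to show that $\tau(D)$ is independent of $D$.

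\emph{Step 1: if $D$ and $D'$ are disjoint and $\cO(D)\cong\cO(D')$, then $\tau(D)=\tau(D')$.}
Let $d$ be their degree. The two divisors are the fibres over $0$ and $\infty$ of a finite morphism $X\to\PP^1_S$. The associated sheaf $F$ lies in the open substack $\cV\subseteq\Coh_{d-1}$ of sheaves which are locally free along $0$ and $\infty$ and have $H^1(F(1))=0$. Conversely, on $q^{-1}(\cV)\subseteq\cH_d$ these two fibres are good divisors.

The substack $\cV$ contains $F^{\mathrm{bal}}$, because $d-1\ge g$, and $q^{-1}(\cV)$ contracts onto it. The ratio of the two sections is a morphism $q^{-1}(\cV)\to G$, which is constant by Lemmas~\ref{lem:contraction}(1) and~\ref{lem:coh}. Thus $\tau(D)=\tau(D')c$ for some $c\in G(k)$ depending only on $d$. Applying this to three pairwise disjoint members of $|dp|$ on $X_g$ gives $c^2=c$, so $c=1$.

\emph{Step 2: if $D_1,\dots,D_n$ are disjoint divisors of degrees $d_i\ge d_0$ with good sum, then $\tau(\sum a_iD_i)=\tau(\sum D_i)$ for all positive integers $a_i$.}
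Both sides are defined on the whole of $\cD_{\mathbf d}$, so their ratio is constant by Corollary~\ref{cor:Dconst}. We evaluate it on $X_g$, taking the $D_i$ to be disjoint members of the systems $|d_ip|$ which avoid $p$. By Step~1, both sides are then equal to $\xi$.

\emph{Step 3: the general case.}
Let $D$ and $D'$ be good divisors of degree at least $d_0$, and let $s\in S$ be a closed point. For $a\gg0$, the line bundles $\cO(aD-D')$ and $\cO(aD'-D)$ are very ample on $X_s$, have vanishing $H^1$, and have degree at least $d_0$. General sections on $X_s$ are non-zero at the associated points, and at any given finite set of points, and they lift to a neighbourhood of $s$. After shrinking $S$, we obtain good divisors
\[A\sim aD-D',\qquad B\sim aD'-D\]
which are disjoint from each other and from $D\cup D'$. We have $aA+B\sim(a^2-1)D$ and $A+aB\sim(a^2-1)D'$. Steps~1 and~2 now give
\[\tau(D)=\tau\bigl((a^2-1)D\bigr)=\tau(aA+B)=\tau(A+B),\]
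and in the same way $\tau(D')=\tau(A+B)$.
\end{proof}

\subsection{Covers and line bundles}

\begin{lem}\label{lem:norm}
Suppose that $k$ has characteristic zero and that $d\ge2$. Over $\cF_d$, every homomorphism $\cO_D^\times\to\Gm$ is a power of the norm, and every homomorphism $\cO_D^\times\to\Ga$ is zero.
\end{lem}
\begin{proof}
The derivative of such a homomorphism is a linear form $\ell:\pi_*\cO_D\to\cO$ on $\cF_d$. We claim that $\ell$ is a multiple of the trace.

Let $W$ be a vector space with basis $e_1,\dots,e_{d-1}$, and consider the affine scheme of commutative algebra structures on $ke_0\oplus W$ with unit $e_0$. Its coordinate ring is generated by the structure constants $c_{ij}^l$, for $i,j\ge1$ and $l\ge0$. It is graded by the centre of $\GL(W)$, with $c_{ij}^l$ in degree one for $l\ge1$ and in degree two for $l=0$. So its degree one part is a quotient of $\Sym^2W\otimes W^\vee$, a semisimple representation containing $W$ exactly once.

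Both $e\mapsto\ell(e)$ and $e\mapsto\Tr(e)$ are equivariant maps from $W$ to this degree one part, and the second is non-zero. Hence there is a $c\in k$ such that $\ell-c\Tr$ kills $e_1,\dots,e_{d-1}$ in every algebra with basis $1,e_1,\dots,e_{d-1}$. Replacing $e_1$ by $e_1+1$ shows that it also kills $1$. This proves the claim.

For the split algebra we have $\cO_D^\times=\Gm^d$. Thus $c$ is an integer if the target is $\Gm$, and is zero if the target is $\Ga$. Finally, a homomorphism with zero derivative is trivial, by Lemma~\ref{lem:taylor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $d\ge d_0$, and let $G$ be a finite constant group, $\Gm$ or $\Ga$. By Lemma~\ref{lem:contraction}(2) and~(4), every $G$-torsor on $\cD_d$ is pulled back from the classifying stack $BH$ over $\cF_d$, with $H$ as in \eqref{eq:H}. Likewise, every $G$-torsor on $\cF_d$ is pulled back from $B\GL_{d-1}$.

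Both $H$ and $\GL_{d-1}$ have connected fibres, so all finite \'etale covers of $\cD_d$ are trivial. As $\Mall$ is connected, its finite \'etale covers correspond to torsors under symmetric groups. Part (1) therefore follows from Proposition~\ref{prop:descent}.

Now assume that $k$ has characteristic zero. For commutative $G$, a $G$-torsor on $BH$ amounts to a $G$-torsor on $\cF_d$ together with a homomorphism $H\to G$. By Lemma~\ref{lem:norm}, every $\Ga$-torsor on $\cD_d$ is therefore trivial, and so $H^1(\Mall,\cO)=0$ by Proposition~\ref{prop:descent}.

Let $\cL$ be a line bundle on $\Mall$. By Lemma~\ref{lem:norm} and \eqref{eq:lambda}, there are integers $m_d,\alpha_d,\beta_d$ such that
\[\cL|_{\cD_d}\cong\lambda^{m_d}\otimes(\det\pi_*\cO_D)^{\alpha_d}\otimes(\det\pi_*N)^{\beta_d}.\]
Consider the genus $g$ curve $X=\PP^1\amalg X_{g+1}$, with $\Gm$ acting on $\PP^1$ so that the coordinate has weight one, and acting trivially on $X_{g+1}$. Each of the divisors $[0]$, $[\infty]$, $2[0]$, $2[\infty]$ can be completed to an invariant good divisor of degree $d$ by adding a divisor on $X_{g+1}$. The action on the fibre of $\lambda$ is trivial. Computing the character of $\Gm$ on the fibre of $\cL$ at $X$ with these four divisors, we find respectively
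\[-\beta_d,\qquad\beta_d,\qquad\alpha_d-3\beta_d,\qquad-\alpha_d+3\beta_d.\]
These must be equal, so $\alpha_d=\beta_d=0$.

Next consider the genus $g$ curve $X_{g+2}\amalg\Spec k[\epsilon]/(\epsilon^2)$, with $\Gm$ scaling $\epsilon$. It has invariant good divisors of every degree $d\ge d_0$, and $\Gm$ acts on the fibre of $\lambda$ by the identity character. Thus $m_d=m$ is independent of $d$, and $\lambda$ has infinite order. Proposition~\ref{prop:descent} now shows that $\cL\otimes\lambda^{-m}$ is trivial.
\end{proof}

\section{Reduced curves}\label{sec:C}
In this section $g\ge0$. Call a finite set of smooth points on a geometric point of $\cU_g$ \emph{admissible} if it has at least $g+4$ elements and the corresponding reduced divisor is good. Any larger finite set of smooth points is again admissible.

Let $\cI$ be the category of finite sets with at least $g+4$ elements, and surjections between them. Its nerve is contractible, because for fixed $J\in\cI$ there are natural maps $I\leftarrow I\times J\to J$.

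For $I\in\cI$, let $\cU_I$ be the stack of curves in $\cU_g$ with smooth sections $(p_i)_{i\in I}$, \emph{not necessarily disjoint}, whose image in each geometric fibre is admissible. This is an open condition, since near a given point it is implied by the admissibility of a fixed subfamily of disjoint sections. So $\cU_I$ is smooth over $\cU_g$, and contains $\cU_I^\circ$ as an open substack. A surjection $I\to J$ gives a diagonal embedding $\cU_J\to\cU_I$.

Reduced connected curves of genus $g$ with a bounded number of irreducible components form a stack of finite presentation \cite[Cor.~1.6]{Hall}. The curves in $\cU_I$ have at most $|I|$ components, so $\cU_I$ is quasi-compact and quasi-separated.

\subsection{Collisions of points}
By the weights of a vector bundle on $\cU_g$ we mean the weights of its pullbacks to the stacks $\cU_I^\circ$, for the contractions of \ref{sss:reduced}.

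\begin{prop}\label{prop:collide}
If $E$ is a vector bundle on $\cU_g$ with no positive weights, then $\RG(\cU_I,E)\to\RG(\cU_I^\circ,E)$ is an isomorphism for every $I\in\cI$.
\end{prop}
\begin{proof}
Let $\cU^{\ge r}\subseteq\cU_I$ be the open locus where there are at least $r$ distinct points among the $p_i$. For $r<|I|$, the complement of $\cU^{\ge r+1}$ in $\cU^{\ge r}$ is a disjoint union of closed substacks $\cU_J^\circ$, indexed by partitions $I=\coprod_{j\in J}I_j$ into $r$ parts. It suffices to show that $E$ has no cohomology with supports in any of these.

Such a substack is regularly embedded, of codimension $c=|I|-r>0$, with normal bundle
\[\cN=\bigoplus_{j\in J}N_j^{\oplus(|I_j|-1)}.\]
The local cohomology sheaves of $E$ along it vanish outside degree $c$. In degree $c$, the filtration by order of pole is increasing and exhaustive, with graded pieces
\[E\otimes\det\cN\otimes(\Sym^l\cN^\vee)^\vee,\qquad l\ge0.\]
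These are vector bundles on $\cU_J^\circ$ whose weights are at most $-c-l<0$. They have no cohomology, by Lemma~\ref{lem:contraction}(3). Since cohomology on $\cU^{\ge r}$ commutes with filtered colimits, the proposition follows.
\end{proof}

\begin{cor}\label{cor:UI}
For each $I\in\cI$ we have $\RG(\cU_I,\cO)=k$. If all the weights of $E$ are negative, then $\RG(\cU_I,E)=0$.
\end{cor}
\begin{proof}
We have $\RG(\cT_I^\circ,\cO)=k$, because this holds for the Grassmannian and tori are linearly reductive. Now apply Proposition~\ref{prop:collide} and Lemma~\ref{lem:contraction}(2) and~(3).
\end{proof}

\subsection{Descent from the Ran space}
Our aim in this subsection is the following result.

\begin{prop}\label{prop:ran}
For any vector bundle $E$ on $\cU_g$, the natural map
\[\RG(\cU_g,E)\longrightarrow R\varprojlim_{I\in\cI}\RG(\cU_I,E)\]
is an isomorphism on $H^0$. If $k$ has characteristic zero, it is an isomorphism.
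\end{prop}

We work locally on $\cU_g$. Let $S=\Spec B$ be of finite type over $k$, let $X\in\cU_g(S)$, and put $Y_I:=\cU_I\times_{\cU_g}S$. For a $B$-algebra $B'$ of finite type, let $\Ran_n(B')$ be the set of fibrewise admissible subsets of $X^{\sm}(B')$ with at most $n$ elements. We assume given an element $\Sigma_0\in\Ran_{n_0}(B)$, and we always take $n\ge n_0$.

Let $\cI_n\subset\cI$ be the full subcategory of sets with at most $n$ elements; it is equivalent to a finite category. The presheaf $\Ran_n$ is the homotopy colimit of the $Y_I$ for $I\in\cI_n$, because the category of surjections $I\to\Sigma$ onto a given $\Sigma\in\Ran_n(B')$ has a final object. Its cohomology with coefficients in $K\in D^+(B)$ is therefore
\[\Gamma_n(K):=R\varprojlim_{I\in\cI_n}\bigl(\RG(Y_I,\cO)\otimes_B^LK\bigr).\]
The functor $\Gamma_n$ preserves $D^{\ge0}$. Evaluation at $\Sigma_0$ gives a splitting $\Gamma_n=\id\oplus\tG_n$, compatible with the restriction maps $\Gamma_{n+1}\to\Gamma_n$. For a $B$-module $N$, an element $f\in H^0\Gamma_n(N)$ is a functorial rule assigning an element $f(\Sigma)\in N\otimes_BB'$ to each $\Sigma\in\Ran_n(B')$.

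\begin{lem}\label{lem:H0}
For every $B$-module $N$ we have $\varprojlim_nH^0\tG_n(N)=0$. In characteristic zero, the system $(H^0\tG_n(N))_n$ is pro-zero.
\end{lem}
\begin{proof}
Let $f\in H^0\Gamma_{n'}(N)$. Let $\Sigma$ be an admissible set over $B'$, let $p\in\Sigma$, and let $x\in X^{\sm}(B')$ be congruent to $p$ modulo an ideal $\mathfrak a$ with $\mathfrak a^r=0$. We claim that $f(\Sigma\cup\{x\})=f(\Sigma)$, provided that $n'\ge|\Sigma|+r$.

After localising $B'$, choose a formal coordinate along $p$, and use it to name the points near $p$. The expression
\[\sum_{T\subseteq\{1,\dots,r\}}(-1)^{|T|}f\bigl(\Sigma\cup\{x_i:i\in T\}\bigr)\]
defines an element of $(N\otimes_BB')[[x_1,\dots,x_r]]$. It vanishes when any $x_i$ is set to zero, as the terms then cancel in pairs. It is therefore divisible by $x_1\cdots x_r$, and so vanishes at $(x,\dots,x)$. Its value there is $f(\Sigma)-f(\Sigma\cup\{x\})$, which proves the claim.

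If two $I$-tuples in $Y_I(B')$ are congruent modulo $\mathfrak a$, then we can pass from either of them to their union by adding points one at a time as in the claim. So $f$ takes the same value on both, provided that $n'\ge2|I|+r$.

Fix $n$. Suppose either that $f$ is part of a compatible system for all $n'$, or that $k$ has characteristic zero and $n'\ge2(n+n_0)+2$. In both cases, Lemma~\ref{lem:taylor} applies to the restriction of $f$ to $Y_I$ whenever $|I|\le n+n_0$.

Let $\Sigma\in\Ran_n(B')$. Since $\Sigma$ is ample, it meets every connected component of the smooth locus of every geometric fibre. Locally on $\Spec B'$, we may thus choose for each point of $\Sigma_0$ a point of $\Sigma$ lying fibrewise in the same component. Replacing the former points by the latter does not change the connected component of the tuple $(\Sigma,\Sigma_0)$ in any fibre of $Y_{\Sigma\amalg\Sigma_0}$, because every tuple containing $\Sigma$ is admissible. Lemma~\ref{lem:taylor} gives $f(\Sigma\cup\Sigma_0)=f(\Sigma)$, and by symmetry $f(\Sigma\cup\Sigma_0)=f(\Sigma_0)$. Thus $f$ is constant on $\Ran_n$, which proves both assertions.
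\end{proof}

\begin{lem}\label{lem:Hi}
In characteristic zero, the system $(H^i\tG_n(N))_n$ is pro-zero for every $i\ge0$ and every $B$-module $N$.
\end{lem}
\begin{proof}
We argue by induction on $i$, the case $i=0$ being Lemma~\ref{lem:H0}. Let $i\ge1$.

Each $\RG(Y_I,\cO)$ is represented by a bounded complex of flat modules. Tensoring with it therefore commutes with derived limits, over a finite category, of complexes that are bounded below. Hence the cohomology of $\Ran_n\times_S\Ran_n$ with coefficients in $N$ is
\[\Gamma_n\Gamma_n(N)=N\oplus\tG_n(N)\oplus\tG_n(N)\oplus\tG_n\tG_n(N).\]

We claim that $H^i$ of the last summand is pro-zero. By induction the cohomology modules of $\tau^{<i}\tG_n(N)$ are pro-zero. These complexes lie in a fixed finite range of degrees, so they form a pro-zero system in $D^+(B)$. Given $n$, we may thus choose $n'$ such that $\tG_{n'}(N)\to\tG_n(N)$ factors through $\tau^{\ge i}\tG_{n'}(N)$. Put $N':=H^i\tG_{n'}(N)$. For every $l$ we have
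\[H^i\tG_l\bigl(\tau^{\ge i}\tG_{n'}(N)\bigr)=H^0\tG_l(N').\]
For $l\ge n'$, the map $H^i\tG_l\tG_l(N)\to H^i\tG_n\tG_n(N)$ therefore factors through $H^0\tG_l(N')\to H^0\tG_n(N')$. This is zero for large $l$ by Lemma~\ref{lem:H0}, which proves the claim.

Write $P$ for the pro-module $(H^i\Gamma_n(N))_n=(H^i\tG_n(N))_n$. By the claim, the two projections identify the $i$th cohomology of the products $\Ran_n\times_S\Ran_n$ with $P\oplus P$, as a pro-module. Consider the maps
\begin{align*}
\mu&:\Ran_n\times_S\Ran_n\to\Ran_{2n},&(\Sigma,\Sigma')&\mapsto\Sigma\cup\Sigma',\\
u&:\Ran_n\to\Ran_{n+n_0},&\Sigma&\mapsto\Sigma\cup\Sigma_0.
\end{align*}
Setting either variable equal to $\Sigma_0$ shows that $\mu^*=(u^*,u^*):P\to P\oplus P$. Restricting to the diagonal then gives $\id_P=2u^*$. Since $u\circ u=u$, composing with $u^*$ gives $u^*=2u^*$. Hence $u^*=0$, and so $P=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ran}]
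For $S$ as above, take $N=\Gamma(S,E)$. Then
\[R\varprojlim_{I\in\cI}\RG(Y_I,E)=R\varprojlim_n\Gamma_n(N)=N\oplus R\varprojlim_n\tG_n(N).\]
The last summand lies in $D^{\ge1}$ by Lemma~\ref{lem:H0}, and it vanishes in characteristic zero by Lemma~\ref{lem:Hi}. Admissible sets of sections exist smooth locally on $\cU_g$, so $\cU_g$ has a smooth hypercovering by disjoint unions of such schemes $S$. We conclude by taking the limit over this hypercovering.
\end{proof}

\subsection{Cohomology, covers and line bundles}

\begin{lem}\label{lem:trivial}
A vector bundle $E$ on $\cU_g$ which is trivial on each $\cU_I^\circ$ is trivial.
\end{lem}
\begin{proof}
Both $E$ and $E^\vee$ have weight zero. By Proposition~\ref{prop:collide}, a trivialisation over $\cU_I^\circ$ and its inverse extend to mutually inverse maps over $\cU_I$. Since $H^0(\cU_I,\cO)=k$, the map $H^0(\cU_I,E)\otimes\cO\to E|_{\cU_I}$ is an isomorphism, and all the transition maps $H^0(\cU_I,E)\to H^0(\cU_J,E)$ are bijective.

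The nerve of $\cI$ is contractible, so Proposition~\ref{prop:ran} shows that $H^0(\cU_g,E)\to H^0(\cU_I,E)$ is bijective for each $I$. Thus $H^0(\cU_g,E)\otimes\cO\to E$ becomes an isomorphism on a smooth cover, and so it is one.
\end{proof}

\begin{lem}\label{lem:nopsi}
If $\cL$ is a line bundle on $\cU_g$ and $I\in\cI$, then $\cL|_{\cU_I^\circ}$ is a power of $\lambda$.
\end{lem}
\begin{proof}
Write $I=\{1,\dots,n\}$. The group $\Pic(\cT_I^\circ)$ is generated by $\det V$ and the characters of $\Gm^n$. By Lemma~\ref{lem:contraction}(4) and \eqref{eq:lambda}, we may therefore write
\begin{equation}\label{eq:psi}
\cL|_{\cU_I^\circ}\cong\lambda^m\otimes N_1^{a_1}\otimes\cdots\otimes N_n^{a_n}.
\end{equation}
We show that $a_n=0$; the other exponents are treated in the same way.

Let $X$ be a smooth connected curve of genus $g$, and let $p_1,\dots,p_n$ be general points of $X$, so that any $n-2$ of them form a good divisor. For $j<n$, blow up $X\times\A^1$ at $(p_j,0)$. This family is constant away from $0$, so a non-zero vector in the fibre of $\cL$ at $X$ gives a rational section of $\cL$ on $\A^1$. The strict transforms of the $n$ constant sections lift the family to $\cU_I^\circ$. The blow-up does not change $\lambda$ or the $N_i$ with $i\ne j$, and it twists $N_j$ by $\cO(-[0])$. By \eqref{eq:psi}, our rational section has order $-a_j$ at $0$.

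Now blow up $X\times X$ at the points $(p_j,p_j)$, for $j<n$, and regard the result as a family of curves over the second factor. It is constant away from the $p_j$. Near $p_j$ it is the pullback of the preceding family by a local coordinate. The degree of $\cL$ on this family is therefore $-\sum_{j<n}a_j$.

On the other hand, the strict transforms of the first $n-1$ constant sections and of the diagonal lift this family to $\cU_I^\circ$. We have $\deg\lambda=0$, $\deg N_j=-1$ for $j<n$, and $\deg N_n=2-2g-(n-1)$. Comparing with \eqref{eq:psi} gives $a_n(3-2g-n)=0$. As $n\ge4$, it follows that $a_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Part (3) follows from Proposition~\ref{prop:ran}, Corollary~\ref{cor:UI} and the contractibility of $\cI$, since $\mathbb E^{\otimes a}\otimes(\mathbb E^\vee)^{\otimes b}$ has weight $a-b$.

For (1), note that $\cT_I^\circ$ has no non-trivial finite \'etale covers, because Grassmannians are simply connected and $\Gm^n$ is connected. The same then holds for $\cU_I^\circ$, by Lemma~\ref{lem:contraction}(4). By Lemma~\ref{lem:trivial}, the algebra $\cA$ of a finite \'etale cover of $\cU_g$ is trivial as a vector bundle. Since $H^0(\cU_g,\cO)=k$, we have $\cA=H^0(\cU_g,\cA)\otimes_k\cO$ as an algebra, and the cover is trivial.

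It remains to prove (2). Let $\cL$ be a line bundle on $\cU_g$. If $g=0$ then $\lambda$ is trivial, and hence so is $\cL$, by Lemmas~\ref{lem:nopsi} and~\ref{lem:trivial}. Suppose that $g\ge1$, and write $\cL|_{\cU_I^\circ}\cong\lambda^{m_I}$.

Take a general pencil of plane cubics. Its members are integral, and its base points give disjoint smooth sections. Attach a fixed smooth curve of genus $g-1$ along one of these sections. This gives a morphism $\PP^1\to\cU_g$ on which $\lambda$ has degree one. It lifts to every $\cU_I^\circ$: mark a second base point, together with $|I|-1$ general points of the fixed curve. Thus $\lambda$ has infinite order, and each $m_I$ is equal to the degree $m$ of $\cL$ on this family. By Lemma~\ref{lem:trivial}, $\cL\otimes\lambda^{-m}$ is trivial.
\end{proof}

\begin{thebibliography}{HJNTY}
\bibitem[AC]{AC} E.~Arbarello and M.~Cornalba, \emph{The Picard groups of the moduli spaces of curves}, Topology \textbf{26} (1987).
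\bibitem[AHL]{AHL} J.~Alper and D.~Halpern-Leistner, \emph{The intrinsic approach to moduli theory}, arXiv:2603.21412.
\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Chiral algebras}, Amer. Math. Soc. Colloq. Publ. \textbf{51}, 2004.
\bibitem[Bo1]{Bozlee} S.~Bozlee, \emph{Connectedness of the moduli space of all reduced curves}, arXiv:2407.07657.
\bibitem[Bo2]{Bozlee2} S.~Bozlee, \emph{Close connectedness of the moduli stack of reduced curves}, arXiv:2604.03930.
\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).
\bibitem[Ga]{Gaitsgory} D.~Gaitsgory, \emph{Contractibility of the space of rational maps}, Invent. Math. \textbf{191} (2013).
\bibitem[Hal]{Hall} J.~Hall, \emph{Moduli of singular curves}, arXiv:1011.6007.
\bibitem[Har]{Hartshorne} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES \textbf{29} (1966).
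\bibitem[HJNTY]{HJNTY} M.~Hoyois, J.~Jelisiejew, D.~Nardin, B.~Totaro and M.~Yakerson, \emph{The Hilbert scheme of infinite affine space and algebraic K-theory}, arXiv:2002.11439.
\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627.
\bibitem[Ho]{Horrocks} G.~Horrocks, \emph{Fixed point schemes of additive group actions}, Topology \textbf{8} (1969).
\bibitem[Pi]{Pinkham} H.~Pinkham, \emph{Deformations of algebraic varieties with $\Gm$ action}, Ast\'erisque \textbf{20} (1974).
\bibitem[Pol]{Pol} A.~Polishchuk, \emph{Moduli of curves with nonspecial divisors and relative moduli of $A_\infty$-structures}, arXiv:1511.03797.
\bibitem[Poo]{Poonen} B.~Poonen, \emph{The moduli space of commutative algebras of finite rank}, J. Eur. Math. Soc. \textbf{10} (2008).
\bibitem[Sm]{Smyth} D.~I.~Smyth, \emph{Towards a classification of modular compactifications of $\mathcal M_{g,n}$}, Invent. Math. \textbf{192} (2013), 459--503.
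\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem[Ta]{Tao} J.~Tao, \emph{$n$-excisive functors, canonical connections, and line bundles on the Ran space}, Selecta Math. \textbf{27} (2021).
\bibitem[Te]{Teleman} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000).
\end{thebibliography}

\end{document}
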